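\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Var}{Var}

\title{Copy Tree Embeddings with Logarithmic Approximation\\ and Logarithmically Many Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A copy tree embedding represents a weighted graph by one tree on copies of its vertices, so that every subgraph can be moved to the tree and back without losing connectivity and at a bounded increase in cost. Haeupler, Hershkowitz and Zuzic obtained cost approximation $O(\log^2 n)$ with $O(\log n)$ copies of each vertex, or $O(\log n)$ with $O(n \log n)$ copies.

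\smallskip

We give a deterministic polynomial-time construction with approximation $O(\log n)$ and $O(\log n)$ copies. We prove that this approximation is optimal even if polynomially many copies are allowed, and that the number of copies is optimal up to an $O(\log\log n)$ factor.

\smallskip

We also study fewer copies. Approximation $O(\log^2 n)$ needs only $O(\sqrt{\log n})$ copies, the least number of copies that allows a poly-logarithmic approximation is $\Theta(\sqrt{\log n/\log\log n})$, and with two copies the best approximation is $n^{1/3}$ up to a logarithmic factor.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Many network design problems are solved by embedding the input graph into a random tree, solving the problem there and mapping the solution back. The embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT}, which improves on that of Bartal~\cite{Bar96}, loses a factor of $O(\log n)$ in expectation. A guarantee in expectation is of little use to a deterministic online algorithm, or to any algorithm whose adversary can learn which tree was drawn.

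Haeupler, Hershkowitz and Zuzic~\cite{HHZ} introduced \emph{copy tree embeddings} for such settings. The graph is replaced by one fixed tree in which a vertex may appear several times, and every subgraph has a cheap counterpart in that tree. With this tool they reduced deterministic online group Steiner tree, a problem posed by Alon et al.~\cite{AAABN}, to its tree case.

An embedding has two parameters: the cost approximation $\alpha$ and the largest number $\chi$ of copies of a vertex. Both enter the guarantees of algorithms that use it. The main theorem of~\cite{HHZ} gives $\alpha = O(\log^2 n)$ with $\chi = O(\log n)$, and a second construction gives $\alpha = O(\log n)$ with $\chi = O(n\log n)$. Related embeddings~\cite{Bar21,Fil21,FL} interpolate between these points, with cost $O(k \log n)$ and about $n^{1/k}$ copies on average. For poly-logarithmically many copies this is still $O(\log^2 n/\log\log n)$.

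The paper~\cite{HHZ} ends by asking whether a logarithmic approximation is possible with few copies, perhaps even constantly many, and whether a sub-logarithmic approximation is impossible with polynomially many. It notes that even constant $\alpha$ with constant $\chi$ had not been ruled out. We answer these questions.

\subsection{Our Contributions}

We first recall the definition. A rooted tree is \emph{well-separated} if each edge weighs at most half as much as its parent edge.

\begin{definition}[Copy Tree Embedding~\cite{HHZ}]\label{def:cte}
Let $G = (V,E,w)$ be a weighted graph with root $r$. An \emph{$\alpha$-approximate copy tree embedding with copy number $\chi$} consists of a weighted rooted tree $T = (V',E',w')$, a partition of $V'$ into nonempty sets $\phi(v)$, $v \in V$, a map $\pi_{G\to T} : 2^E \to 2^{E'}$ and an inclusion-monotone map $\pi_{T \to G} : 2^{E'} \to 2^E$ with the following properties. The elements of $\phi(v)$ are the \emph{copies} of $v$.
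\begin{enumerate}
\item \textbf{Connectivity:} If $F \subseteq E$ connects $u$ and $v$, then $\pi_{G \to T}(F)$ connects some copy of $u$ to some copy of $v$. If $F' \subseteq E'$ connects a copy of $u$ to a copy of $v$, then $\pi_{T\to G}(F')$ connects $u$ and $v$.
\item \textbf{Cost:}\footnote{The arXiv statement of the definition has the two weights interchanged in each inequality. We use the form that is proved and applied in~\cite{HHZ}.} $w'(\pi_{G\to T}(F)) \le \alpha \cdot w(F)$ and $w(\pi_{T \to G}(F')) \le w'(F')$ for all $F \subseteq E$ and $F' \subseteq E'$.
\item \textbf{Copies:} Every vertex has at most $\chi$ copies, and the only copy of $r$ is the root of $T$.
\end{enumerate}
The embedding is \emph{efficient} if $T$, $\phi$ and $\pi_{T\to G}$ are computable in deterministic polynomial time, and \emph{well-separated} if $T$ is.
\end{definition}

Let $\alpha^*(n,\chi)$ be the infimum of all $\alpha$ such that every rooted graph with at most $n$ vertices has an $\alpha$-approximate embedding with copy number $\chi$. Here the embedding need not be efficient or well-separated. Table~\ref{tab:results} summarizes our bounds.

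\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Copy number & Upper bound on $\alpha^*$ & Lower bound on $\alpha^*$\\
\midrule
$\log n \le \chi \le \poly(n)$ & $O(\log n)$ & $\Omega(\log n)$\\
$\sqrt{\log n} \le \chi \le \log n$ & $O(\log^3 n/\chi^2)$ & $\Omega(\log^2 n/(\chi \log\log n))$\\
$\chi \le \sqrt{\log n}$ & $O(\chi^2\, n^{2/(\chi^2+\chi)} \log n)$ & $\Omega(n^{1/(\chi^2-\chi+1)})$\\
$\chi = 2$ & $O(n^{1/3}\log n)$ & $\Omega(n^{1/3})$\\
\bottomrule
\end{tabular}
\caption{The upper bounds are efficient and well-separated. The lower bounds hold for arbitrary trees.}\label{tab:results}
\end{table}

\textbf{Construction 1: Merging Logarithmically Many Trees (Sections~\ref{sec:reduction} and~\ref{sec:covers}).}
Our main theorem attains the better parameter of each construction of~\cite{HHZ} at the same time.

\begin{theorem}\label{thm:main}
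Every rooted weighted graph on $n$ vertices has an efficient, well-separated, $O(\log n)$-approximate copy tree embedding with copy number $\lceil \log n\rceil$. Moreover, $\pi_{G\to T}$ sends each connected subgraph to a single subtree.
\end{theorem}

We build $\lceil \log n \rceil$ trees on $V$ such that every connected subgraph is cheap in \emph{one} of them. The first construction of~\cite{HHZ} instead pays for the subgraph in all of its $\Theta(\log n)$ trees. Averaging the stretch of edges cannot prove our claim: on the $n$-cycle every dominating tree stretches some edge by $\Omega(n)$~\cite{RR}, so among $O(\log n)$ trees some edge has average stretch $\Omega(n/\log n)$. We therefore bound the cost of a Steiner tree directly. Each tree comes from a hierarchy of overlapping clusters. We show that a piece of the subgraph costs $O(\log n)$ times its length, times the number of bottom-level clusters that contain it. A potential function keeps the average of this number over the hierarchies constant at every vertex.

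\textbf{Construction 2: Leaving Vertices Out (Section~\ref{sec:fewer}).}
Definition~\ref{def:cte} only asks that each \emph{pair} of vertices meets in some tree, so a vertex can skip most of the trees. We adapt an idea from the tree covers of Petruschka, Petruschka and Tzalik~\cite{PPT} to decide which ones.

\begin{theorem}\label{thm:tradeoff}
For every integer $1 \le \chi \le \log n$, every rooted weighted graph on $n$ vertices has an efficient, well-separated copy tree embedding with copy number $\chi$ and approximation
\[
O\big(\chi^2 \cdot n^{2/(\chi^2+\chi)} \cdot \log n\big).
\]
If $\chi \ge \sqrt{\log n}$, there is also one with approximation $O(\log^3 n/\chi^2)$.
\end{theorem}

In particular, the $O(\log^2 n)$ approximation of~\cite{HHZ} is available with $O(\sqrt{\log n})$ copies.

\textbf{Lower Bounds (Section~\ref{sec:lower}).}
We prove three lower bounds. The first is a counting argument on a variant of the diamond graph and the second is topological. The third multiplies the two effects: the topology forces a typical piece of a subgraph to be paid for many times, and the diamond graph makes each payment logarithmic.

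\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all integers $\chi \ge 1$:
\begin{enumerate}
\item[(a)] $\alpha^*(n,\chi) = \Omega\big(\log n / \log(2 + \log\chi/\log n)\big)$;
\item[(b)] $\alpha^*(n,\chi) \ge \frac13\, n^{1/(\chi^2-\chi+1)}$;
\item[(c)] $\alpha^*(n,\chi) = \Omega\big(\log^2 n/(\chi \log\log n)\big)$.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\begin{corollary}\label{cor:tight}
If $\log n \le \chi \le \poly(n)$, then $\alpha^*(n,\chi) = \Theta(\log n)$. Approximation $O(\log n)$ requires $\Omega(\log n/\log\log n)$ copies. For fixed $\epsilon > 0$ and $\log^{2+\epsilon} n \le \alpha \le n$, the least copy number that guarantees approximation $\alpha$ is $\Theta\big(\sqrt{\log n/\log \alpha}\big)$.
\end{corollary}

We do not close the $\log\log n$ gap in the second statement. Section~\ref{sec:conclusion} lists this and the other remaining gaps.

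\textbf{Application: Deterministic Online Group Problems.}
Suppose that online group Steiner tree (or forest) has a deterministic polynomial-time $f(n,s,k)$-competitive algorithm on well-separated trees, where $s$ is the largest group size and $k$ is the number of possible requests. It is shown in~\cite[Section~5]{HHZ} that an efficient well-separated embedding with parameters $\alpha$ and $\chi$ then gives a deterministic $\alpha\cdot f(\chi n,\chi s,k)$-competitive algorithm on general graphs. By Theorem~\ref{thm:main}, the ratio $O(\log n) \cdot f(O(n\log n), O(s \log n), k)$ is achievable. Previously one had either to lose a second logarithm or to let the groups grow by a polynomial factor.

\section{Additional Related Work}

\subsection{Embeddings with Copies}

Bartal and Mendel~\cite{BM} introduced \emph{multi-embeddings}, which preserve the lengths of walks, and built them by duplicating the points near each cut. Bartal~\cite{Bar21} obtained distortion $O(\log n/\epsilon)$ for walks with $n^{1+\epsilon}$ copies in total. Filtser and Le~\cite{FL} introduced \emph{clan embeddings}, in which each point has a distinguished chief copy. They obtained distortion $O(\log^2 n/\epsilon)$ for walks with $1+\epsilon$ expected copies of each point. Filtser~\cite{Fil21} gave hop-constrained, subgraph-preserving embeddings with cost $O(k\log n)$ and $(2n)^{1+1/k}$ copies in total. Our hierarchical covers are essentially clan embeddings into ultrametrics. We use them differently: only the chiefs enter our trees, and the other copies serve to pay for them.

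Bartal and Mendel also proved an $\Omega(\log n)$ lower bound for multi-embeddings into ultrametrics. Their instance is a path, so it says nothing about general trees. Our proof of Theorem~\ref{thm:lower}(a) instead builds on the diamond graph argument of Imase and Waxman~\cite{IW} for online Steiner tree.

\subsection{Tree Covers}

A tree cover is a family of dominating trees in which each pairwise distance is approximated by some tree. Bartal, Fandina and Neiman~\cite{BFN} obtained distortion $\tilde O(n^{1/k})$ with $k$ trees, where each point has one tree that serves all its distances. Petruschka, Petruschka and Tzalik~\cite{PPT} recently improved the distortion for general covers to $n^{O(1/k^2)}\log n$. They arrange the trees of~\cite{BFN} in a square and let each point choose trees according to its distance from the points those trees serve. Construction~2 uses this idea. What we add is control of the cost of whole subgraphs, and a triangular arrangement that gives the right exponent for two copies.

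Chen, Tan and Xu~\cite{CTX} and Chen, Huang, Tan and Xu~\cite{CHTX} proved polynomial lower bounds for tree covers, reaching $\Omega_k(n^{1/(k-1)^2})$ for $k \ge 3$. They label points by the winding of their root paths and apply Borsuk--Ulam type theorems, and~\cite{CHTX} also uses fractional matchings in intersecting hypergraphs. Our proof of Theorem~\ref{thm:lower}(b) follows this outline, with Lebesgue's covering theorem as the topological tool. Their bounds do not carry over directly, since a tree with $\chi$ copies need not split into $\chi$ trees on $V$. Indeed, two trees require distortion $\Omega(\sqrt n)$~\cite{CTX}, while two copies achieve $O(n^{1/3}\log n)$.

\section{Graph Notation and Assumptions}

Graphs are connected and have $n \ge 2$ vertices. Edge weights are at least $1$, which can be arranged by scaling, and are rational whenever we discuss running time. We make no assumption on the aspect ratio. We write $d_G$ for the shortest path metric, $B(x,\rho)$ for the closed ball of radius $\rho$ around $x$, and $d_G(x,A) = \min_{y \in A} d_G(x,y)$, which is $\infty$ if $A = \emptyset$. Diameters are measured in $d_G$. For an edge set $F$, $V(F)$ is the set of endpoints of its edges. Logarithms are to base $2$, $[n] = \{1,\dots,n\}$, and $H(b) = \sum_{i=1}^b 1/i$.

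The scales are $\Delta_i = 2^{i-1}$ for integers $i$. We let $h \ge 1$ be the least integer such that $\Delta_h$ is at least the diameter of $G$.

\section{Copy Tree Embedding Constructions}

In Section~\ref{sec:reduction} we reduce the construction of embeddings to finding hierarchies of clusters with little total overlap. In Section~\ref{sec:covers} we compute such hierarchies and prove Theorem~\ref{thm:main}. In Section~\ref{sec:fewer} we prove Theorem~\ref{thm:tradeoff}.

\subsection{From Hierarchical Covers to Copy Tree Embeddings}\label{sec:reduction}

\begin{definition}[Hierarchical Cover]\label{def:cover}
Let $R \ge 1$. An \emph{$R$-padded hierarchical cover} $\mcH$ is a rooted tree whose nodes, called \emph{clusters}, are labeled by nonempty subsets of $V$. The root has level $h$, children have level one less than their parent, and the leaves have level $0$. Each $x \in V$ has a root-to-leaf path $C_h(x),\dots,C_0(x)$ of \emph{homes}. We require:
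\begin{enumerate}
\item The root is $V$, and each cluster of positive level is the union of its children.
\item Each cluster of level $i$ has diameter at most $\Delta_i$.
\item $B(x,\Delta_i/R) \subseteq C_i(x)$ for all $x$ and $i$.
\end{enumerate}
The \emph{multiplicity} $N(x)$ is the number of leaves that contain $x$.
\end{definition}

Different nodes may carry the same set, and equality of clusters always means equality of nodes. Since $\Delta_0 < 1$, the leaves are singletons. A cluster that contains $x$ has a leaf below it that contains $x$, which gives the following.

\begin{observation}\label{obs:antichain}
If distinct clusters all contain $x$ and none is an ancestor of another, then there are at most $N(x)$ of them.
\end{observation}

The goal of this subsection is the next lemma. We call a weighted tree on a subset of $V$ \emph{dominating} if each edge weighs at least the distance between its ends.

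\begin{lemma}\label{lem:lift}
Let $\mcH_1,\dots,\mcH_m$ be $R$-padded hierarchical covers whose multiplicities satisfy $\sum_j N_j(x) \le K$ for all $x$. Let $S_1,\dots,S_m \subseteq V$ each contain $r$. One can compute in polynomial time well-separated dominating trees $T_j$ on $S_j$, rooted at $r$, with the following property. For every nonempty connected $F \subseteq E$ there are sets $F_j \subseteq E(T_j)$ such that:
\begin{enumerate}
\item $F_1,\dots,F_m$ have total weight at most $32RK \cdot w(F)$.
\item If $u,v \in V(F)\cap S_j$ are both within distance $3w(F)$ of a vertex $z$ with $N_j(z) = 1$, then $F_j$ connects $u$ and $v$.
\end{enumerate}
\end{lemma}

\subsubsection{From Hierarchical Covers to Trees}

Fix one cover. For $U \subseteq V$, let $n_i(U) = |\{C_i(u) : u \in U\}|$ be the number of level-$i$ homes of $U$.

\begin{lemma}\label{lem:tree}
Given $S \subseteq V$ with $r \in S$, one can compute in polynomial time a well-separated dominating tree on $S$, rooted at $r$, with the following property. For every $U \subseteq V$ and level $\ell$, some edge set of weight at most $2\sum_{i<\ell}\Delta_i n_i(U)$ connects all $u,v \in U \cap S$ with $C_\ell(u) = C_\ell(v)$.
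\end{lemma}
\begin{proof}
Order $S$ with $r$ first. For $v \in S$, let $\lead_i(v)$ be the first $u \in S$ with $C_i(u) = C_i(v)$. Then $\lead_0(v) = v$ and $\lead_h(v) = r$. For $v \ne r$, let $i < h$ be the largest level with $\lead_i(v) = v$. Make $u = \lead_{i+1}(v)$ the parent of $v$, by an edge of weight $\Delta_{i+1}$.

Parents precede their children in the order, so this is a tree rooted at $r$. It is dominating because $u,v \in C_{i+1}(v)$. It is well-separated because $\lead_{i+1}(u) = u$, so the edge above $u$, if there is one, weighs at least $\Delta_{i+2}$.

For $u \in U\cap S$ and $i < \ell$, the vertices $\lead_i(u)$ and $\lead_{i+1}(u)$ are either equal or joined by an edge of weight $2\Delta_i$, and this edge depends only on $C_i(u)$. These edges have the stated total weight, and they connect each $u \in U \cap S$ to $\lead_\ell(u)$.
\end{proof}

\subsubsection{Charging Homes to a Tour}

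We now bound the number of homes met by a walk. When the walk reaches a new home, we charge the stretch of the walk just before that moment. Padding places this stretch inside the new home, so a point that is charged many times has large multiplicity.

\begin{lemma}\label{lem:tour}
Let $x_0,\dots,x_s$ be a sequence of vertices and $U = \{x_0,\dots,x_s\}$. For every level $\ell$,
\[
\sum_{i=0}^{\ell} \Delta_i\, n_i(U) \le 2\Delta_\ell\, N(x_0) + 2R \sum_{a=1}^s d_G(x_{a-1},x_a)\, N(x_a).
\]
\end{lemma}
\begin{proof}
Give position $a$ the time $\tau_a = \sum_{b=1}^{a} d_G(x_{b-1},x_b)$. For $u \in U$, let $\tau(u)$ be the time of its first occurrence. These times are distinct. Say that $u$ \emph{discovers} a cluster if it is the earliest vertex of $U$ that has this cluster as a home. Each $u$ discovers $C_0(u)$, and if it discovers one of its homes then it discovers all lower ones. Let $i(u)$ be the largest $i \le \ell$ such that $u$ discovers $C_i(u)$. Then
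\begin{equation}\label{eq:discover}
\sum_{i=0}^\ell \Delta_i\, n_i(U) = \sum_{u\in U}\sum_{i=0}^{i(u)} \Delta_i \le 2\sum_{u \in U}\Delta_{i(u)}.
\end{equation}
Assign to $u$ the interval $I_u = [\tau(u) - \Delta_{i(u)}/R,\ \tau(u))$, which lies in $[-\Delta_\ell/R,\ \tau_s)$. Fix $\tau$ in the latter interval, and let $a$ be the least index with $\tau_a > \tau$. We claim that at most $N(x_a)$ of the intervals $I_u$ contain $\tau$.

For each $u$ with $\tau \in I_u$, let $j(u)$ be the least level with $\Delta_{j(u)}/R \ge \tau(u) - \tau$, and let $Y_u = C_{j(u)}(u)$. We have $j(u) \le i(u)$, so $u$ discovers $Y_u$. In particular the clusters $Y_u$ are distinct. The first occurrence of $u$ is at position $a$ or later, so $d_G(u,x_a) \le \tau(u) - \tau_a \le \Delta_{j(u)}/R$. By padding, $x_a \in Y_u$.

Suppose that $Y_u$ is a proper ancestor of $Y_{u'}$. Then $Y_u$ is a home of $u'$ that is discovered by $u$, so $\tau(u) < \tau(u')$. This implies $j(u) \le j(u')$, which is impossible for a proper ancestor. The claim now follows from Observation~\ref{obs:antichain}.

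Integrating the claim over $\tau$ gives
\[
\sum_{u \in U} \frac{\Delta_{i(u)}}{R} \le \frac{\Delta_\ell}{R} N(x_0) + \sum_{a=1}^s d_G(x_{a-1},x_a) N(x_a).
\]
Together with~\eqref{eq:discover}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $T_j$ be the tree that Lemma~\ref{lem:tree} gives for $\mcH_j$ and $S_j$. Put $W = w(F)$ and $U = V(F)$. Let $\ell$ be the least level with $\Delta_\ell \ge 3RW$, or $\ell = h$ if there is none. In both cases $\Delta_\ell \le 6RW$. Let $F_j$ be the edge set that Lemma~\ref{lem:tree} gives for $U$ and $\ell$.

Walking around a spanning tree of $F$ yields a sequence $x_0,\dots,x_s$ that visits exactly $U$ and has length at most $2W$. By Lemma~\ref{lem:tour}, the total weight of the sets $F_j$ is at most
\[
\sum_{j=1}^m \Big(4\Delta_\ell N_j(x_0) + 4R\sum_{a=1}^s d_G(x_{a-1},x_a) N_j(x_a)\Big) \le 24RWK + 8RWK .
\]
For the second property it suffices to show that $C_\ell(u) = C_\ell(v)$ in $\mcH_j$. This is trivial if $\ell = h$. Otherwise $\Delta_\ell/R \ge 3W$, so both clusters contain $z$. Since $N_j(z) = 1$, they are equal by Observation~\ref{obs:antichain}.
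\end{proof}

\subsubsection{Merging the Trees}\label{sec:merge}

Both constructions form $T$ from disjoint instances of $T_1,\dots,T_m$ by identifying their roots. Then $T$ is well-separated, $r$ has one copy, and any other vertex has one copy for each $S_j$ that contains it. For each edge of $T$ we fix a shortest path in $G$ between the corresponding vertices, and $\pi_{T\to G}(F')$ is the union of these paths over $F'$. This map is monotone, computable in polynomial time and preserves connectivity. It does not increase cost, because the trees are dominating.

It remains to define $\pi_{G\to T}$. We only need to do so for nonempty connected $F$, since for general $F$ we can take the union over its components.

\subsection{Deterministically Constructing Hierarchical Covers}\label{sec:covers}

We now compute covers whose multiplicities exceed $1$ by little in total, at every vertex.

\begin{lemma}\label{lem:covers}
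Let $M \ge 1$ and $1 \le m \le 2M$ be integers. In deterministic time polynomial in $M$ and the size of $G$, one can compute $R$-padded hierarchical covers $\mcH_1,\dots,\mcH_m$ with $R = O(n^{1/M}\log n)$ such that
\[
\sum_{j=1}^m \big(N_j(x) - 1\big) < M \qquad\text{for all } x \in V.
\]
\end{lemma}

\subsubsection{Intuition}

We split a cluster by repeatedly carving out a set of small diameter and duplicating the vertices just outside it. If the set is chosen at random, the odds of duplicating $x$ are governed by the growth of the balls around $x$ at the current scale, and these growth rates telescope over the scales. This is the principle behind the analyses in~\cite{FRT,MN} of the random partition of~\cite{CKR}.

We need more than a bound in expectation, because a duplicate can be duplicated again and because the bound must hold at all vertices at once. So we carve one set at a time, which creates at most one new duplicate of each vertex. We choose each set by a pessimistic estimator~\cite{Rag} that is shared by all $m$ covers.

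\subsubsection{A Short List of Sets to Carve}

The next lemma replaces the random permutation of~\cite{CKR} by an explicit weighted list.

\begin{lemma}\label{lem:list}
Let $\rho > 0$, let $k \ge 1$ be an integer, and put $\delta = \rho/(2k)$. For $A \subseteq V$ and $x \in V$ write
\[
A^+ = \{y : d_G(y,A) \le \delta\}, \qquad \gamma(x) = H(|B(x,2\rho)|) - H(|B(x,\rho)|).
\]
There is an explicit list of $kn^2$ sets $A$ with weights $p_A > 0$ such that each $A^+$ has diameter at most $4\rho$ and, for every $x$,
\[
\sum_{A :\, x \in A^+} p_A \le 1 \qquad\text{and}\qquad \sum_{A:\, x\in A} p_A \ge 1 - \frac{\gamma(x)}{k}.
\]
\end{lemma}
\begin{proof}
Let $\rho_s = \rho + 2s\delta$, so that $\rho_0 = \rho$ and $\rho_k = 2\rho$. For $c \in V$, $s \in \{0,\dots,k-1\}$ and $\theta \in [n]$, list the set
\[
A = \{x \in B(c,\rho_s) : |B(x,\rho_{s+1})| \le \theta\}.
\]
Its weight is $\frac{1}{k\theta(\theta+1)}$ if $\theta < n$, and $\frac1{kn}$ if $\theta = n$. For fixed $c$ and $s$, the sets with $\theta \ge b$ have total weight $\frac{1}{kb}$.

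Let $y \in A^+$, and take $x \in A$ with $d_G(x,y) \le \delta$. Then $d_G(y,c) \le \rho_s + \delta \le 2\rho$, which bounds the diameter of $A^+$. Also $B(y,\rho_s+\delta) \subseteq B(x,\rho_{s+1})$, so $\theta \ge b$, where $b = |B(y,\rho_s+\delta)|$. Thus for each $s$ there are at most $b$ centers $c$ for which $y$ can lie in $A^+$, and each contributes weight at most $\frac1{kb}$. This proves the first inequality.

For the second, let $b_s = |B(x,\rho_s)|$. The sets that contain $x$ have total weight $\frac1k\sum_{s=0}^{k-1} b_s/b_{s+1}$. Since $1 - b_s/b_{s+1} \le H(b_{s+1}) - H(b_s)$, this is at least $1 - \gamma(x)/k$.
\end{proof}

\subsubsection{Carving with a Pessimistic Estimator}

\begin{proof}[Proof of Lemma~\ref{lem:covers}]
Set
\[
\lambda = \lceil 5n^{1/M}\rceil, \qquad k = \lceil 8\lambda H(n)\rceil, \qquad R = 16k.
\]
At level $i$ we use the list of Lemma~\ref{lem:list} with $\rho = \Delta_i/4$, so that $\delta = 2\Delta_i/R$. Write $\gamma_i$ for the corresponding function $\gamma$. For $i \ge -1$ define
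\[
g_i(x) = 1 + \frac{H(|B(x,\Delta_i/2)|)}{H(n)} \in [1,2].
\]
Then $g_i(x) - g_{i-1}(x) = \gamma_i(x)/H(n)$.

\textbf{The algorithm.} Each cluster $Z$ of level $i+1$ owns a \emph{task} $(Y,i)$, where $Y \subseteq Z$ is the part that remains to be carved. We start with $m$ roots, each with the task $(V,h-1)$. A step takes a task $(Y,i)$ with $i \ge 0$ and $Y \neq \emptyset$, and a set $A$ from the level-$i$ list with $A \cap Y \ne \emptyset$. It gives $Z$ the new child $Y \cap A^+$, with task $(Y\cap A^+, i-1)$, and it replaces $Y$ by $Y \setminus A$. We stop when no step is possible.

Let $\nu(x)$ be the number of tasks that contain $x$. It starts at $m$ and increases by one exactly when $x \in Y \cap (A^+\setminus A)$. At the end the nonempty tasks are those of the leaves, so $\nu(x) = \sum_j N_j(x)$. We choose $A$ so as not to increase the potential
\[
\Phi = \sum_{x \in V}\Phi(x), \qquad \Phi(x) = \lambda^{\nu(x) - m} \prod_{\text{tasks } (Y,i):\ x \in Y} g_i(x).
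\]

\textbf{A suitable set exists.} Fix the task $(Y,i)$. If $x \in Y \cap A$, the step multiplies $\Phi(x)$ by
\[
\frac{g_{i-1}(x)}{g_i(x)} \le 1 - \frac{\gamma_i(x)}{2H(n)}.
\]
If $x \in Y \cap (A^+\setminus A)$, it multiplies $\Phi(x)$ by $\lambda g_{i-1}(x) \in [1,2\lambda]$. All other terms are unchanged. By Lemma~\ref{lem:list}, for a given $x \in Y$ the sets of the first kind have weight at least $1 - \gamma_i(x)/k \ge 1/2$, and those of the second kind have weight at most $\gamma_i(x)/k$. Hence the changes in $\Phi(x)$, summed over the whole list with weights $p_A$, are at most
\[
\Phi(x)\left(-\frac{\gamma_i(x)}{4H(n)} + \frac{2\lambda\gamma_i(x)}{k}\right) \le 0.
\]
A set disjoint from $Y$ cannot decrease $\Phi$, and some listed set meets $Y$. So some set that meets $Y$ does not increase $\Phi$. We find one by trying all of them.

\textbf{Multiplicities and running time.} Initially $\Phi \le n2^m \le n4^M < \lambda^M$. Since $\Phi(x) \ge \lambda^{\nu(x)-m}$, we have $\nu(x) - m < M$ throughout. This is the claimed bound. Each step removes a vertex from a task, and the clusters of any one level have total size at most $(m+M)n$. So there are at most $3Mnh$ steps, each of which computes with rationals of polynomial length.

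\textbf{Homes.} The first two conditions of Definition~\ref{def:cover} hold by construction. We define the homes of $x$ from the root downward. Let $Z = C_{i+1}(x)$, and suppose that its children were created by the sets $A_1,A_2,\dots$ in this order. The $a$th child is
\[
\big(Z \setminus (A_1\cup\dots\cup A_{a-1})\big) \cap A_a^+ .
\]
Let $a$ be the first index with $d_G(x,A_a) \le \Delta_i/R$. It exists because these sets cover $Z$. Let $C_i(x)$ be the $a$th child. Any $y \in B(x,\Delta_i/R)$ lies in $Z$ by induction, lies in none of $A_1,\dots,A_{a-1}$ by the choice of $a$, and is within $2\Delta_i/R = \delta$ of $A_a$. So $y \in C_i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:covers} with $m = \lceil\log n\rceil$ and $M = \lceil m/2\rceil$. Then $n^{1/M} \le 4$, so $R = O(\log n)$. Apply Lemma~\ref{lem:lift} with $K = 3M$ and all $S_j = V$, and merge the trees as in Section~\ref{sec:merge}. The copy number is $m$.

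Let $F$ be connected and pick $z \in V(F)$. Fewer than $M$ indices have $N_j(z) > 1$, so at least $m - M + 1 \ge M$ have $N_j(z) = 1$. For one of these, $F_j$ weighs at most $96R\cdot w(F)$. All of $V(F)$ is within distance $w(F)$ of $z$, so $F_j$ connects all of $V(F)$ in $T_j$. Let $\pi_{G\to T}(F)$ be the component of $F_j$ that does so.
\end{proof}

\subsection{Construction 2: Leaving Vertices Out}\label{sec:fewer}

We arrange the covers in triangles with $q$ rows and let each vertex join only $q$ trees of each triangle. A vertex takes one full row and one entry from each longer row, as in the intersecting family of Erd\H{o}s and Lov\'asz~\cite{EL}. Following~\cite{PPT}, its choices depend on its distances to the vertices that the trees serve well.

\begin{lemma}\label{lem:triangles}
Let $q,t \in [n]$ and $M = \lceil t/2\rceil\binom{q+1}{2}$. There is an efficient, well-separated copy tree embedding with copy number $qt$ and approximation $O(q^2 n^{1/M}\log n)$.
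\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:covers} with $m = t\binom{q+1}{2} \le 2M$, and let $X_j = \{x : N_j(x) = 1\}$. Split $[m]$ into $t$ \emph{triangles}. Split each triangle into rows $1,\dots,q$, where row $a$ has $q-a+1$ indices.

Each vertex $v$ does the following in each triangle. Let $j_a(v)$ be an index $j$ in row $a$ that minimizes $d_G(v,X_j)$. Let $a(v)$ be a row for which this minimum is smallest. Then $v$ picks all indices in row $a(v)$, and it picks $j_a(v)$ for every $a < a(v)$. These are exactly $q$ indices. Let $S_j$ consist of $r$ and the vertices that picked $j$. Apply Lemma~\ref{lem:lift} with $K = 3M$ and merge the trees. The copy number is $qt$.

Let $F$ be connected, put $W = w(F)$, and fix $x \in V(F)$. Call a triangle \emph{good} if it has an index $j$ with $x \in X_j$. Every other triangle contributes at least $\binom{q+1}{2}$ to $\sum_j (N_j(x)-1) < M$. So fewer than $\lceil t/2\rceil$ triangles are not good, and at least $\lceil t/2\rceil$ are good. Hence in some good triangle the sets $F_j$ have total weight at most
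\[
\frac{96RMW}{\lceil t/2\rceil} = 96R\binom{q+1}{2}W.
\]
Let $\pi_{G\to T}(F)$ be the union of the sets $F_j$ over this triangle.

To check connectivity, take $u,v \in V(F)$ with $a := a(u) \le a(v)$ in this triangle, and let $j = j_a(v)$. Both $u$ and $v$ picked $j$. The triangle is good, so the choice of $a(u)$ gives $d_G(u,X_{j_a(u)}) \le d_G(u,x) \le W$. Therefore
\[
d_G(v,X_j) \le d_G(v,X_{j_a(u)}) \le 2W.
\]
So some $z \in X_j$ is within distance $3W$ of both $u$ and $v$, and $F_j$ connects their copies in $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
For the first bound take $q = \chi$ and $t = 1$. For the second take $q = \lceil \log n/\chi\rceil$ and $t = \lfloor \chi/q\rfloor$. Since $\chi \ge \sqrt{\log n}$, we have $q \le \chi$ and thus $t \ge \chi/(2q)$. Then $M \ge tq^2/4 \ge \chi q/8 \ge (\log n)/8$, so $n^{1/M} = O(1)$. Finally, $q \le 2\log n/\chi$.
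\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section we fix an $\alpha$-approximate embedding with copy number $\chi$ of the graph $G$ under discussion. If an edge $e'$ of $T$ joins copies of $u$ and $v$, then $\pi_{T\to G}(\{e'\})$ contains a $u$--$v$ path of weight at most $w'(e')$. Fix such a path $\Pi(e')$. For $F' \subseteq E'$, the union $\Pi(F')$ of these paths weighs at most $w'(F')$. A graph with one edge shows that $\alpha^*(n,\chi) \ge 1$.

For a copy $v'$ of $v$, concatenate the paths $\Pi(e')$ along the tree path from $v'$ to the root. This gives a walk in $G$ from $v$ to $r$, the \emph{root walk} of $v'$. All three proofs use the fact that $v$ has at most $\chi$ root walks, and that these are fixed before the subgraph $F$ is chosen.

\subsection{Polynomially Many Copies: Necklaces}

Fix an even integer $b \ge 4$. The \emph{necklace} $K_0$ is a path of two unit edges. Its ends are its \emph{terminals} and its middle vertex is a \emph{midpoint}. The necklace $K_j$ is a chain of $b$ \emph{beads}, in which consecutive beads share an end. A bead consists of two instances of $K_{j-1}$ in parallel, which share only their terminals. We call these instances \emph{$(j-1)$-strands}. The terminals of $K_j$ are the ends of the chain, and they are at distance $2b^j$. We regard $K_k$ itself as a $k$-strand and call one of its terminals the \emph{source}. It has $2(2b)^k$ edges, and so at most $3(2b)^k$ vertices.

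To draw a \emph{random geodesic} $P$ between the terminals of $K_k$, toss an independent fair coin for every bead at every level, and let $P$ cross each bead that it reaches by the strand that the coin selects. A strand is \emph{rejected} if $P$ crosses its bead by the other strand. Rejected strands are pairwise edge-disjoint.

The \emph{address} of a midpoint $v$ is the vector $a \in [b]^k$ in which $a_j$ is the position of the bead containing $v$ within the $j$-strand containing $v$. The path $P$ has one midpoint for each address. Put
\[
J(a) = \sum_{j=1}^k \min(a_j - 1,\ b - a_j).
\]

Suppose that $K_k$ is a subgraph of $G$ that is attached to the rest of $G$ only at its source $s$, and that $r \notin V(K_k)\setminus\{s\}$. Let $v'$ be a copy of a midpoint $v$ with address $a$. Its root walk visits $s$. Fix a simple $v$--$s$ path $Q(v')$ within the part of the walk up to the first such visit.

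For each $j \in [k]$, the path $Q(v')$ reaches a terminal of the $j$-strand containing $v$. Before it does so, it crosses all beads of that strand on one side of $v$, each by a single $(j-1)$-strand. Hence we can fix a list of exactly $J(a)$ beads crossed in this way, none of which contains $v$. The list depends only on $v'$. If $v$ lies on $P$, then $P$ also crosses all listed beads. A listed bead is a \emph{miss} of $v'$ if $Q(v')$ crosses it by the rejected strand. We call a midpoint of $P$ \emph{costly} if each of its copies has at least $kb/100$ misses.

\begin{lemma}\label{lem:necklace}
Suppose that $k \ge 300$ and $\chi \le 2^{kb/100}$.
\begin{enumerate}
\item The expected fraction of the midpoints of $P$ that are not costly is at most $1/50$.
\item Let $Y$ be a set of costly midpoints of $P$. An edge set that contains $Q(v')$ for at least one copy $v'$ of each $v \in Y$ has at least $k|Y|/50$ edges in $K_k$.
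\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, choose a uniformly random address $a$, and let $v$ be the midpoint of $P$ with that address. The terms of $J(a)$ are independent, lie in $[0,b/2]$ and have mean $(b-2)/4 \ge b/8$. By Hoeffding's inequality, $\Pr[J(a) < kb/16] \le e^{-k/32}$.

Condition on an address with $J(a) \ge kb/16$, and on $v$. This reveals only the coins of the beads that contain $v$. So the number $X$ of misses of a fixed copy of $v$ is binomial with parameters $J(a)$ and $1/2$, and
\[
\Pr[X < kb/100] \le 2^{kb/100}\,\E\big[2^{-X}\big] = 2^{kb/100}(3/4)^{J(a)} \le 2^{kb/100 - kb/40}.
\]
By a union bound over the copies, $v$ fails to be costly with conditional probability at most $2^{-kb/200} \le 2^{-k/50}$. Finally, $e^{-k/32} + 2^{-k/50} \le 1/50$ for $k \ge 300$.

For the second claim, choose one such copy for each $v \in Y$. A miss at a bead of a $j$-strand puts at least $2b^{j-1}$ edges of a rejected $(j-1)$-strand into the edge set. Only the $b^j$ midpoints of $P$ in that $j$-strand can have this bead on their lists. Since rejected strands are edge-disjoint, we can credit each miss with $2/b$ edges. There are at least $|Y|kb/100$ misses.
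\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $y = 2 + \log\chi/\log n$, $b = (400\lceil y\rceil)^2$ and $k = \lfloor \log(n/3)/\log(2b)\rfloor$. If $k < 300$, the claimed bound is $O(1)$ and follows from $\alpha^* \ge 1$. Otherwise $k \ge \log n/(4\log(2b)) = \Omega(\log n/\log y)$. Since $\log(2b) \le \sqrt b$, we also have $kb \ge \frac14\sqrt b\log n \ge 100\log\chi$. So Lemma~\ref{lem:necklace} applies to $G = K_k$ rooted at its source, and this graph has at most $n$ vertices.

Fix a geodesic $P$ on which at least half of the $b^k$ midpoints are costly, and let $F' = \pi_{G\to T}(P)$. Every midpoint of $P$ has a copy that $F'$ connects to the root, so $\Pi(F')$ contains the root walk of that copy. Therefore $\alpha\cdot 2b^k \ge w'(F') \ge kb^k/100$, which gives $\alpha \ge k/200$.
\end{proof}

\subsection{Few Copies: Tori}

We use two published results.

\begin{theorem}[Lebesgue's Covering Theorem; see~\cite{HW}]\label{thm:lebesgue}
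If finitely many relatively open sets cover a $d$-dimensional cube and none of them meets two opposite faces, then some point lies in at least $d+1$ of them.
\end{theorem}

\begin{theorem}[F\"uredi~\cite{Fur}]\label{thm:furedi}
Consider finitely many pairwise intersecting nonempty sets of size at most $\chi$. If they are given nonnegative weights so that the sets containing any one element have total weight at most $1$, then the sum of all weights is at most $\chi - 1 + 1/\chi$.
\end{theorem}

(The latter is usually stated for sets of size exactly $\chi$. Smaller sets can be padded with private elements.)

Let $L \ge 3$, $d \ge 1$ and $\ell \ge 1$. The \emph{torus} has vertex set $(\Z/L\Z)^d$ and root $0$. It has an edge of weight $\ell$ from $z$ to $z+\sigma$ for every nonzero \emph{step} $\sigma \in \{-1,0,1\}^d$. Since $L \ge 3$, an oriented edge determines its step. In this subsection and the next, $G$ is the torus, possibly with necklaces attached by their sources. A vertex $x$ \emph{lies over} $z \in \Z^d$ if it is the torus vertex $z \bmod L$ or belongs to a necklace attached there.

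For a copy $x'$ of $x$, let $\pos(x') \in \Z^d$ be the sum of the steps of the torus edges on its root walk, traversed from the root. Then $x$ lies over $\pos(x')$. If $x$ lies over $z$, we call $z - \pos(x') \in L\Z^d$ the \emph{label of $x'$ at $z$}. Let $\Lambda(z,x)$ be the set of labels at $z$ of the copies of $x$. It is nonempty and has at most $\chi$ elements.

\begin{observation}\label{obs:labels}
Let $x_1$ and $x_2$ lie over $z_1$ and $z_2$, where $\|z_1 - z_2\|_\infty \le 1$. If copies $x_1'$ of $x_1$ and $x_2'$ of $x_2$ are at distance less than $(L-1)\ell$ in $T$, then the label of $x_1'$ at $z_1$ equals the label of $x_2'$ at $z_2$.
\end{observation}
\begin{proof}
The common part of the two root walks cancels in $\pos(x_1') - \pos(x_2')$, and the rest uses fewer than $L-1$ torus edges. So the labels differ by a vector of $L\Z^d$ whose $\ell_\infty$ norm is less than $L$.
\end{proof}

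The next lemma finds a place where no label is common.

\begin{lemma}\label{lem:spread}
For each $z \in \Z^d$, let $x_z$ be a random vertex that lies over $z$. There is a distribution $\mu$ on the corners of some unit cube of $\Z^d$ such that, for every $g \in L\Z^d$,
\[
\Pr_{z \sim \mu,\ x_z}\big[g \in \Lambda(z,x_z)\big] \le \frac{\chi}{d+1}.
\]
\end{lemma}
\begin{proof}
For $y \in \R^d$, let $\mu_y$ be the distribution that rounds each coordinate of $y$ independently to one of the two adjacent integers, preserving its mean. Let $f_g(y)$ be the displayed probability for $\mu = \mu_y$. The functions $f_g$ are continuous and $\sum_g f_g(y) \le \chi$.

If $f_g(y) > 0$, then $y$ is within $\ell_\infty$ distance $1$ of the finite set $g + \pos(V')$. So the open sets $O_g = \{y : f_g(y) > \chi/(d+1)\}$ have uniformly bounded diameter, and only finitely many of them meet any given cube. If the lemma fails, they cover $\R^d$. Theorem~\ref{thm:lebesgue}, applied to a large enough cube, then gives a point $y$ in $d+1$ of them. At this point $\sum_g f_g(y) > \chi$, a contradiction.
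\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $d = \chi^2-\chi+1$ and $L = \lfloor n^{1/d}\rfloor$. If $L \le 2$, the claim follows from $\alpha^* \ge 1$. Otherwise $L - 1 \ge n^{1/d}/3$. Let $G$ be the torus with $\ell = 1$, and suppose that $\alpha < L-1$.

Take $\mu$ from Lemma~\ref{lem:spread} with $x_z = z \bmod L$. Any two corners of its cube give adjacent vertices of $G$. Applying $\pi_{G\to T}$ to the edge between them shows that they have copies at distance at most $\alpha$ in $T$. By Observation~\ref{obs:labels}, the sets $\Lambda(z,x_z)$ of the corners intersect pairwise. The weights $\mu(z)(d+1)/\chi$ put total weight at most $1$ on each label, but they sum to $(d+1)/\chi > \chi - 1 + 1/\chi$. This contradicts Theorem~\ref{thm:furedi}.
\end{proof}

\subsection{Logarithmic Approximation Needs Almost Logarithmically Many Copies}

We now attach necklaces to the torus and choose a subgraph $F$ where no label is common. Each component of $\pi_{G\to T}(F)$ can then serve only an $O(\chi/d)$ fraction of $F$. Since all pairs must be connected, a typical midpoint appears in $\Omega(d/\chi)$ components, and Lemma~\ref{lem:necklace} charges it in each of them.

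\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
We may assume $\chi \le \log^2 n$, since otherwise the claim follows from $\alpha^* \ge 1$. We may also assume $\alpha \le \log^2 n$. Set
\[
b = 4,\quad k = \Big\lfloor \frac{\log n}{6}\Big\rfloor,\quad \ell = 2\cdot 4^k,\quad d = \Big\lfloor \frac{\log n}{20\log\log n}\Big\rfloor,\quad t = d^2,\quad L = \lceil 3\log^4 n\rceil .
\]
Let $G$ be the torus with $t$ numbered necklaces $K_k$ attached at each vertex. For large $n$ we have $L^d \le n^{1/4}$, so $G$ has at most $n^{1/4}\cdot t\cdot 3\sqrt n \le n$ vertices. The hypotheses of Lemma~\ref{lem:necklace} hold, and $t \ge 4$.

\textbf{The subgraph.} Apply Lemma~\ref{lem:spread} with $x_z$ a uniformly random midpoint of the $t$ necklaces over $z$, and let $\mu$ be the resulting distribution. Independently for each $i \in [t]$, draw $z_i \sim \mu$ and a random geodesic $P_i$ in the $i$th necklace over $z_i$. Let $F$ consist of the paths $P_i$ and the torus edges from $z_1$ to each $z_i \ne z_1$. Then $F$ is connected and $w(F) \le 2t\ell$. Let $U$ be the set of midpoints of the paths $P_i$. We have $|U| = t\ell/2$, so $w(F) \le 4|U|$.

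For a label $g$, let $s_{g,i}$ be the fraction of the midpoints $v$ of $P_i$ with $g \in \Lambda(z_i,v)$, and let $s_g = \frac1t\sum_i s_{g,i}$. A random midpoint of a random geodesic is a uniformly random midpoint of the necklace, so $\E[s_g] \le \chi/(d+1)$. Since $s_{g,i} \le 1$ and $\sum_g s_{g,i} \le \chi$, independence gives
\[
\sum_g \Var(s_g) \le \frac{1}{t^2}\sum_{i=1}^t \E\Big[\sum_g s_{g,i}^2\Big] \le \frac{\chi}{t}.
\]
By Markov's inequality, $\sum_g (s_g - \E[s_g])^2 \le 4\chi/t$ with probability at least $3/4$. In that case
\begin{equation}\label{eq:share}
s_g \le \frac{\chi}{d} + \frac{2\sqrt\chi}{d} \le \frac{3\chi}{d} \qquad\text{for all } g.
\end{equation}
By Lemma~\ref{lem:necklace} and Markov's inequality, at least half of $U$ is costly with probability at least $24/25$. Fix an outcome in which both events hold, and let $F' = \pi_{G\to T}(F)$.

\textbf{Each component serves few midpoints.} Let $S$ be a component of $F'$. It weighs at most $2\alpha t\ell < (L-1)\ell$. For $v \in U$ on $P_i$, take the labels of the copies of $v$ at $z_i$. By Observation~\ref{obs:labels}, all copies of vertices of $U$ in $S$ have the same label. By~\eqref{eq:share}, $S$ contains copies of at most $3\chi|U|/d$ vertices of $U$.

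\textbf{Each component pays for its midpoints.} Let $x_S$ be the vertex of $G$ whose copy is the vertex of $S$ nearest to the root of $T$. Let $Y(S)$ be the set of costly $v \in U$ such that $v$ has a copy in $S$ and $x_S$ is not a non-source vertex of the necklace of $v$. Let $v' \in S$ be a copy of some $v \in Y(S)$. Then $\Pi(S)$ contains an initial part of the root walk of $v'$ that ends at $x_S$. This part visits the source of the necklace of $v$, so it contains $Q(v')$. Applying Lemma~\ref{lem:necklace} to each necklace gives
\begin{equation}\label{eq:pay}
w'(S) \ge k|Y(S)|/50.
\end{equation}

\textbf{Counting pairs.} The number of unordered pairs of costly midpoints on different paths $P_i$ is at least
\[
\frac12\cdot\frac{|U|}{2}\Big(\frac{|U|}{2} - \frac{|U|}{t}\Big) \ge \frac{|U|^2}{16}.
\]
The two vertices of such a pair have copies in a common component $S$. They lie in different necklaces, so at least one of them belongs to $Y(S)$. Hence
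\[
\frac{|U|^2}{16} \le \sum_S |Y(S)|\cdot\frac{3\chi|U|}{d}, \qquad\text{so}\qquad \sum_S |Y(S)| \ge \frac{d|U|}{48\chi}.
\]
With~\eqref{eq:pay}, this gives $4\alpha|U| \ge w'(F') \ge kd|U|/(2400\chi)$. Therefore
\[
\alpha \ge \frac{kd}{9600\chi} = \Omega\Big(\frac{\log^2 n}{\chi\log\log n}\Big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The first statement follows from Theorems~\ref{thm:main} and~\ref{thm:lower}(a), and the second from Theorem~\ref{thm:lower}(c). For the third, Theorem~\ref{thm:lower}(b) gives $\chi^2 \ge \log n/\log(3\alpha)$. Conversely, choose a constant $C$ with $2/C^2 + 2/(2+\epsilon) < 1$, and let $\chi = \lceil C\sqrt{\log n/\log\alpha}\,\rceil$. Theorem~\ref{thm:tradeoff} gives approximation $O(C^2\alpha^{2/C^2}\log^2 n)$, which is at most $\alpha$ for large $n$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

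We have shown that $\lceil\log n\rceil$ copies give the best approximation, up to a constant factor, that is available with polynomially many. We have also determined, up to a constant factor, the number of copies needed for any approximation of at least $\log^{2+\epsilon} n$. Three gaps remain.

First, we do not know whether approximation $O(\log n)$ requires $\Omega(\log n)$ copies. Our lower bound loses a $\log\log n$ factor because a torus with poly-logarithmic side length has dimension only $O(\log n/\log\log n)$. The same factor separates the bounds of Linial and Saks~\cite{LS} for network decompositions of logarithmic diameter.

Second, for $\sqrt{\log n} \le \chi \le \log n$ our bounds differ by a factor of $(\log n/\chi)\cdot\log\log n$. Construction~2 pays for all $\Theta(q^2)$ trees of a triangle, although each vertex uses only $q$ of them.

Third, for constant $\chi$ the exponent of $n$ lies between $1/(\chi^2-\chi+1)$ and $2/(\chi^2+\chi)$. These agree for $\chi \le 2$ and always differ by less than a factor of two. The first open case is $\chi = 3$, where the exponent is between $1/7$ and $1/6$.

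\begin{thebibliography}{99}

\bibitem{AAABN}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder and J.~Naor.
A general approach to online network optimization problems.
\emph{ACM Transactions on Algorithms}, 2(4), 2006.

\bibitem{Bar96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem{Bar21}
Y.~Bartal.
Advances in metric Ramsey theory and its applications.
arXiv:2104.03484, 2021.

\bibitem{BFN}
Y.~Bartal, O.~N. Fandina and O.~Neiman.
Covering metric spaces by few trees.
\emph{Journal of Computer and System Sciences}, 130, 2022.

\bibitem{BM}
Y.~Bartal and M.~Mendel.
Multi-embedding of metric spaces.
\emph{SIAM Journal on Computing}, 34(1), 2004. arXiv:cs/0408003.

\bibitem{CKR}
G.~Calinescu, H.~Karloff and Y.~Rabani.
Approximation algorithms for the 0-extension problem.
In \emph{SODA}, 2001.

\bibitem{CHTX}
Y.~Chen, S.~Huang, Z.~Tan and H.~Xu.
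Improved lower bounds on tree covers.
arXiv:2607.27264, 2026.

\bibitem{CTX}
Y.~Chen, Z.~Tan and H.~Xu.
Lower bounds on tree covers.
In \emph{ITCS}, 2026.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on 3-chromatic hypergraphs and some related questions.
In \emph{Infinite and Finite Sets}, North-Holland, 1975.

\bibitem{FRT}
J.~Fakcharoenphol, S.~Rao and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69(3), 2004.

\bibitem{Fil21}
A.~Filtser.
Hop-constrained metric embeddings and their applications.
In \emph{FOCS}, 2021. arXiv:2106.14969.

\bibitem{FL}
A.~Filtser and H.~Le.
Clan embeddings into trees, and low treewidth graphs.
In \emph{STOC}, 2021. arXiv:2101.01146.

\bibitem{Fur}
Z.~F\"uredi.
Maximum degree and fractional matchings in uniform hypergraphs.
\emph{Combinatorica}, 1:155--162, 1981.

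\bibitem{HHZ}
B.~Haeupler, D~E. Hershkowitz and G.~Zuzic.
Deterministic tree embeddings with copies for algorithms against adaptive adversaries.
arXiv:2102.05168, 2021.

\bibitem{HW}
W.~Hurewicz and H.~Wallman.
\emph{Dimension Theory}.
Princeton University Press, 1941.

\bibitem{IW}
M.~Imase and B.~M. Waxman.
Dynamic Steiner tree problem.
\emph{SIAM Journal on Discrete Mathematics}, 4(3), 1991.

\bibitem{LS}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4), 1993.

\bibitem{MN}
M.~Mendel and A.~Naor.
Ramsey partitions and proximity data structures.
\emph{Journal of the European Mathematical Society}, 9(2), 2007.

\bibitem{PPT}
A.~Petruschka, N.~Petruschka and E.~Tzalik.
Almost tight bounds for tree covers.
arXiv:2611.36129, 2026.

\bibitem{RR}
Y.~Rabinovich and R.~Raz.
Lower bounds on the distortion of embedding finite metric spaces in graphs.
\emph{Discrete \& Computational Geometry}, 19(1), 1998.

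\bibitem{Rag}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: approximating packing integer programs.
\emph{Journal of Computer and System Sciences}, 37(2), 1988.

\end{thebibliography}

\end{document}
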